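\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\z}{\mathbf z}
\newcommand{\Tg}{\mathbf t}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Symmetrization of the restricted Cauchy kernel]
{Symmetrization of the restricted Cauchy kernel: necessary and sufficient conditions and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanzani and Pramanik proved that near a point of non-zero curvature on a $C^3$ graph $\Gamma$, the three-point symmetrizations of the real and imaginary parts of the restricted Cauchy kernel $K_\Gamma$ are asymptotic to $\frac32c^2$ and $-\frac12c^2$, where $c$ is Menger curvature. We determine exactly where this happens on an arbitrary simple rectifiable curve: the tangent angle must have a non-zero strict derivative. No other limiting proportions can occur. Globally, if $\mathtt S[\re K_\Gamma]/c^2$ stays within a small $\epsilon$ of $\frac32$, then the curvature is constant up to a factor $1+O(\epsilon^{1/3})$, and the exponent is optimal. We also answer in the negative the question of Lanzani and Pramanik whether $\mathtt S[\re K_\Gamma]/c^2$ has a positive lower bound on the graph of every function $A$ with $A''\ge1$. If $1\le A''\le\Lambda$, the best lower bound is of order $\Lambda^{-3/4}$.
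\end{abstract}
\maketitle

\section{Introduction}

The symmetrization of a kernel $K$ at a three-tuple $\z=(z_1,z_2,z_3)$ of distinct points of $\mathbb C$ is
\[
\mathtt S[K](\z)=\sum_{\sigma\in S_3}K(z_{\sigma(1)},z_{\sigma(2)})\,\overline{K(z_{\sigma(1)},z_{\sigma(3)})}.
\]
Let $c(\z)$ be the {\bf Menger curvature} of $\z$, that is, the reciprocal of its circumradius. For $K_0(w,z)=1/(w-z)$, Melnikov \cite{M} found that $\mathtt S[K_0]=c^2$, and each of $\re K_0$ and $\im K_0$ contributes one half of this quantity. Our subject is the {\bf restricted Cauchy kernel}
\[
K_\Gamma(w,z)=\frac{\Tg(w)}{i(w-z)},\qquad w,z\in\Gamma,\quad w\ne z,
\]
of a curve $\Gamma$ with unit tangent $\Tg$. As in \cite{LP1}, the factor $1/2\pi$ is omitted. We write
\[
P=\mathtt S[\re K_\Gamma],\qquad Q=\mathtt S[\im K_\Gamma].
\]
It is still true that $P+Q=c^2$, but the sizes of the two summands now depend on the curve.

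\subsection{The historical context}
Melnikov's identity led to a geometric proof of the $L^2$-boundedness of the Cauchy transform on Lipschitz graphs \cite{MV}. Symmetrization has since been applied to other homogeneous kernels, see for instance \cite{CMPT}, and Dohmen and Scholtes \cite{DS} recently used it to show that circles minimize integral Menger curvature with exponent at least two.

The forms $P$ and $Q$ were introduced by Lanzani and Pramanik \cite{LP1}; see also \cite{LP2}. Their main result \cite[Theorem 1.1 and Corollary 1.2]{LP1} concerns the graph of a $C^3$ function $A$ and a point $z_0$ where its curvature $\kappa_0$ is not zero. It says that, as the three points tend to $z_0$,
\begin{equation}\label{E:limits}
c^2\to\kappa_0^2,\qquad P\to\tfrac32\kappa_0^2,\qquad Q\to-\tfrac12\kappa_0^2,
\end{equation}
and hence
\begin{equation}\label{E:ratios}
P/c^2\to\tfrac32,\qquad Q/c^2\to-\tfrac12.
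\end{equation}
They also proved that $P\ge0$ on convex $C^2$ graphs, and posed the problem of whether $\inf A''>0$ implies that
\begin{equation}\label{E:question}
P(\z)\ge\alpha\,c^2(\z)\quad\text{for some }\alpha=\alpha(\Gamma)>0\text{ and all }\z.
\end{equation}
They report that this holds with $\alpha=1/2$ for a parabola. We know of no earlier converse to \eqref{E:limits} or \eqref{E:ratios}, and of no earlier answer to this problem.

\subsection{Our context}
A {\bf curve} is $\Gamma=\gamma(J)$, where $J$ is an open interval and $\gamma:J\to\mathbb C$ is injective and Lipschitz, with $|\gamma'|=1$ a.e. The point $\gamma(x)$ is {\em regular} if $\Tg=\gamma'(x)$ exists and has modulus one. Three-tuples always consist of distinct regular points $z_j=\gamma(x_j)$, and $\z\to z_0=\gamma(x_0)$ means that $x_1,x_2,x_3\to x_0$. We call $\Gamma$ a {\em graph} if $\re\gamma$ is strictly increasing.

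If $\gamma$ is $C^1$ we write $\gamma'=e^{i\theta}$ with $\theta$ continuous. If $\gamma$ is locally $C^{1,1}$, the curvature $\kappa=\theta'$ exists a.e. Suprema, infima and oscillations of $\kappa$ are understood in the essential sense. We say that $\Gamma$ has {\bf strict curvature} $\kappa_0\in\mathbb R$ at $z_0$ if $\gamma$ is $C^1$ near $x_0$ and
\[
\frac{\theta(x)-\theta(y)}{x-y}\to\kappa_0\quad\text{as }x,y\to x_0,\ x\ne y.
\]
Equivalently, $\gamma$ is $C^{1,1}$ near $x_0$ and $\|\kappa-\kappa_0\|_{L^\infty(x_0-r,x_0+r)}\to0$ as $r\to0$. This holds, for example, at every point of a $C^2$ curve.

\subsection{Main results}
\subsubsection{Necessary and sufficient local conditions}

\begin{thm}\label{T:local}
Let $\Gamma$ be any curve and let $z_0\in\Gamma$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ has a strict curvature $\kappa_0$ at $z_0$.
\item $P-\frac32c^2\to0$, or equivalently $Q+\frac12c^2\to0$, as $\z\to z_0$.
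\item For some real $(\lambda_1,\lambda_2)\ne(0,0)$, the form $\lambda_1P+\lambda_2Q$ has a finite limit as $\z\to z_0$.
\end{enumerate}
When these conditions hold, so does \eqref{E:limits}.
\end{thm}

\begin{thm}\label{T:ratio}
Let $\Gamma$ be any curve that is not a line segment near $z_0$. Then $P/c^2$ has a finite limit as $\z\to z_0$ through non-collinear three-tuples if and only if $\Gamma$ has non-zero strict curvature at $z_0$. In that case \eqref{E:ratios} holds.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}[(i)]
\item The main content of both theorems is the necessity of strict curvature. The case $\lambda_1=\lambda_2$ of (c) involves only $c$ and belongs to the classical theory of metric curvature, for which see \cite{H}.
\item Sufficiency comes with an explicit global bound. On a locally $C^{1,1}$ graph with $M=\|\kappa\|_\infty<\infty$, all three-tuples satisfy
\begin{equation}\label{E:explicit}
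c^2\le M^2,\qquad |P|\le\tfrac32M^2,\qquad |P-\tfrac32c^2|\le3M\osc\kappa.
\end{equation}
In particular the constant $8$ in \cite[Lemma 1.5]{LP1} can be replaced by $1$.
\item Non-vanishing of the curvature is superfluous for \eqref{E:limits} but indispensable for \eqref{E:ratios}. For example, \eqref{E:ratios} fails at the origin for $A(x)=x^n$ and every integer $n\ge3$.
\end{enumerate}

\subsubsection{Sharp global estimates}
For a curve not contained in a line, set
\[
E=\sup\Bigl\{\Bigl|\frac{P(\z)}{c^2(\z)}-\frac32\Bigr|:\ \z\text{ non-collinear}\Bigr\}.
\]
If $\Gamma$ is locally $C^{1,1}$ and $\kappa$ has one sign, set
\[
\eta=\log\frac{\sup|\kappa|}{\inf|\kappa|},\qquad \Theta=\int_J|\kappa|\,dx.
\]
The next theorem is the quantitative form of Theorem \ref{T:ratio}.

\begin{thm}\label{T:stability}
There are absolute constants $\epsilon_0,C>0$ such that the following hold for every curve $\Gamma$ not contained in a line.
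\begin{enumerate}[(a)]
\item If $\Gamma$ is a graph for which $\eta$ is defined and finite, then $E\le\frac32(e^{2\eta}-1)$.
\item If $E\le\epsilon_0$, then $\Gamma$ is locally $C^{1,1}$, its curvature has one sign, and
\begin{equation}\label{E:stability}
\eta\,(\eta^2+\Theta^2)\le CE.
\end{equation}
\item Both bounds are optimal up to constants. For all small $a,\tau>0$ there are two graphs with $\eta\asymp a$ and $\Theta\asymp\tau$, one with $E\asymp a$ and the other with $E\asymp a(a^2+\tau^2)$.
\end{enumerate}
\end{thm}

Thus $\eta\le(CE)^{1/3}$ for small $E$, and the exponent $1/3$ cannot be increased. Together with Theorem \ref{T:ratio}, this shows that $P/c^2$ is constant only on circular arcs.

Our last theorem settles the problem \eqref{E:question}. In it, $\Gamma=\{x+iA(x):x\in J\}$, where $J$ is an open interval, bounded or not.

\begin{thm}\label{T:problem}\leavevmode
\begin{enumerate}[(a)]
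\item The function $A(x)=\frac12x^2+e^x(2-\sin x)$ satisfies $A''\ge1$ on $\mathbb R$, but \eqref{E:question} fails on its graph.
\item If $\omega:J\to[1,\infty)$ is continuous and unbounded, then \eqref{E:question} fails for some $A\in C^\infty(J)$ with $1\le A''\le\omega$.
\item If $A\in C^2(J)$ and $0<\mu\le A''\le\Lambda\mu$ for constants $\mu$ and $\Lambda$, then
\[
P(\z)\ge\tfrac1{320}\,\Lambda^{-3/4}\,c^2(\z)\quad\text{for all }\z.
\]
The order $\Lambda^{-3/4}$ is optimal as $\Lambda\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Organization of this paper}
In section \ref{S:prelim} we express $P$ through a divided difference of $\Tg^2$. This shows that bounds on $P$ force $C^{1,1}$ regularity, and then merging two of the three points gives a nonlocal equation for $\kappa$. In section \ref{S:proofs} we prove that approximate solutions of this equation are nearly constant. Every affine function solves the linearized equation, and the first obstruction appears at third order, which explains the exponent $1/3$. Section \ref{S:examples} contains the counterexamples and the proofs of optimality.

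\section{Preliminaries}\label{S:prelim}

Square brackets denote divided differences, with repeated nodes allowed. In sums over $j$ it is understood that $\{i,j,l\}=\{1,2,3\}$ and $i<l$. Put
\[
k(x,y)=2\re K_\Gamma(\gamma(x),\gamma(y))=2\im\frac{\gamma'(x)}{\gamma(x)-\gamma(y)}.
\]
This is the signed curvature of the circle through $\gamma(y)$ that is tangent to $\Gamma$ at $\gamma(x)$. By definition,
\begin{equation}\label{E:P}
P(\z)=\frac12\sum_jk(x_j,x_i)\,k(x_j,x_l).
\end{equation}
For $x_1<x_2<x_3$ we also use the signed Menger curvature
\[
\hat c(\z)=\frac{2\im\bigl(\overline{(z_2-z_1)}(z_3-z_1)\bigr)}{|z_1-z_2|\,|z_1-z_3|\,|z_2-z_3|},\qquad|\hat c|=c.
\]
Directly from these formulas, $k(x,y)$ is the limit of $\hat c$ at the parameters $x,x',y$, arranged in increasing order, as $x'\to x$. Such limits are familiar from \cite{GM}.

The first lemma is a compact form of \cite[Proposition 2.2]{LP2}.

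\begin{lem}\label{L:identity}
Let $\varphi(z)=\Tg(z)^2$. Then $P(\z)=\frac12c^2(\z)-\re\varphi[z_1,z_2,z_3]$.
\end{lem}
\begin{proof}
Apply $2\im u\im v=\re(u\bar v)-\re(uv)$ in \eqref{E:P}. We get
\[
P=\frac12\mathtt S[K_0]-\re\sum_j\frac{\varphi(z_j)}{(z_j-z_i)(z_j-z_l)},
\]
and $\mathtt S[K_0]=c^2$.
\end{proof}

It is known that a bound on $c$ forces $C^{1,1}$ regularity \cite{GMSM}. We need the following counterpart for $P$.

\begin{lem}\label{L:regularity}
If $|P|\le C(1+c^2)$ for all non-collinear three-tuples on a curve, then the curve is locally $C^{1,1}$.
\end{lem}
\begin{proof}
We may assume that $\Gamma$ is not contained in a line. Fix $z_0=\gamma(x_0)$ and a regular point $w\ne z_0$. For regular $z_1,z_2$ near $z_0$, both $c(z_1,z_2,w)\le2/|z_1-w|$ and $\varphi[z_2,w]$ are bounded. Since
\[
\varphi[z_1,z_2,w]=\frac{\varphi[z_1,z_2]-\varphi[z_2,w]}{z_1-w},
\]
Lemma \ref{L:identity} gives
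\begin{equation}\label{E:component}
\Bigl|\re\frac{\varphi[z_1,z_2]}{z_1-w}\Bigr|\le C_w\quad\text{if }z_1,z_2,w\text{ are not collinear.}
\end{equation}
Two such bounds, for points $w$ on different lines through $z_0$, imply a bound on $|\varphi[z_1,z_2]|$ near $z_0$.

It follows that $\Gamma$ cannot consist of two straight pieces forming a corner at $z_0$. Indeed, we could then take one $w$ on each piece and let $z_1,z_2\to z_0$ along different pieces. Both bounds would apply, although $\varphi(z_1)-\varphi(z_2)$ is a non-zero constant. Hence the line through $z_0$ and $\gamma(x)$ is a non-constant continuous function of $x$ on at least one side of $x_0$. So there are regular points $w_1,w_2,w_3$ on three distinct lines through $z_0$. For $z_1,z_2$ near $z_0$, at most one of these is collinear with $z_1,z_2$. Applying \eqref{E:component} to the other two, we see that $\varphi$ is Lipschitz on the regular points near $z_0$.

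Extend $\varphi$ to a Lipschitz function on $\mathbb C$, take a square root near $z_0$, and extend again. This gives a bounded Lipschitz vector field $V$ on $\mathbb C$ such that $\gamma'=\sigma V(\gamma)$ a.e. near $x_0$, where $\sigma$ is measurable with values $\pm1$. Let $\psi'=V(\psi)$, $\psi(0)=z_0$. By Gronwall's inequality, $\gamma(x)=\psi(\int_{x_0}^x\sigma)$ near $x_0$. As $\gamma$ is injective, $\int_{x_0}^x\sigma$ is monotone, so $\sigma$ is a.e. constant. Thus $\gamma'=\pm V(\gamma)$ is Lipschitz near $x_0$.
\end{proof}

In the rest of this section $\Gamma$ is locally $C^{1,1}$.

\begin{lem}\label{L:merge}
Suppose that $\theta$ is differentiable at $x$ and that $y\ne x$. Let $\z=(\gamma(x),\gamma(x'),\gamma(y))$ and $\lambda\in\mathbb R$. As $x'\to x$, the quantity $2(P-\lambda c^2)$ tends to
\[
G_\lambda(x,y):=2\kappa(x)k(x,y)+k(y,x)^2-2\lambda k(x,y)^2.
\]
If $k(x,y)\ne0$, then $\z$ is eventually non-collinear and $P/c^2$ tends to
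\begin{equation}\label{E:rho}
\varrho(x,y):=\frac{\kappa(x)}{k(x,y)}+\frac{k(y,x)^2}{2k(x,y)^2}.
\end{equation}
\end{lem}
\begin{proof}
We have $\gamma(x+h)-\gamma(x)=\gamma'(x)(h+\frac i2\kappa(x)h^2+o(h^2))$ and $\gamma'(x+h)=\gamma'(x)(1+i\kappa(x)h+o(h))$. So $k(x,x')$ and $k(x',x)$ both tend to $\kappa(x)$. Now use \eqref{E:P} and $c^2\to k(x,y)^2$.
\end{proof}

The next lemma is a version for graphs of Blaschke's rolling theorem \cite{B}.

\begin{lem}\label{L:mean}
If $\Gamma$ is a graph and $\kappa_-\le\kappa\le\kappa_+$ a.e., where $\kappa_\pm\in\mathbb R$, then all values of $\hat c$ and $k$ lie in $[\kappa_-,\kappa_+]$.
\end{lem}
\begin{proof}
It suffices to treat $\hat c$, and after a reflection we may assume $\hat c=c\ge0$. Write $\gamma=X+iY$ and take $|\theta|\le\pi/2$. If $c=0$, then by Rolle's theorem $\theta$ takes the same value twice, so $\kappa_-\le0\le\kappa_+$.

Let $c>0$. Let $g$ be the function whose graph is the lower half of the circumcircle, and let $X_0$ be the abscissa of the center. The point $z_2$ lies below the chord $z_1z_3$. Hence $Y-g(X)$ vanishes at $x_2$, and it is non-negative at $x_1$ and $x_3$. Its derivative is therefore $\le0$ at some $y_1\in(x_1,x_2)$ and $\ge0$ at some $y_2\in(x_2,x_3)$. These inequalities say that
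\[
\sin\theta(y_1)\le c\,(X(y_1)-X_0),\qquad\sin\theta(y_2)\ge c\,(X(y_2)-X_0).
\]
Since $(\sin\theta)'=\kappa X'$, subtraction gives $c\le\kappa_+$.

It remains to prove $c\ge\kappa_-$ when $\kappa_-=1/R>0$. Fix $x$ and move the curve so that $\gamma(x)=0$ and $\theta(x)=0$. For $y>x$, using the tangent angle as the variable, we have $\gamma(y)=\int_0^\pi\rho(t)e^{it}dt$ with $0\le\rho\le R$. Then
\[
\gamma(y)-iR=\int_0^\pi\bigl(\rho(t)-\tfrac R2\bigr)e^{it}dt
\]
has component at most $\frac R2\int_0^\pi|\cos t|\,dt=R$ in every direction. The case $y<x$ is symmetric. So $\Gamma$ lies in the closed disc $|z-iR|\le R$, which means that $k(x,y)\ge\kappa_-$.

If the triangle $\z$ is not obtuse, its circumscribed disc is the smallest disc containing it, so $c\ge1/R$. Suppose that it is obtuse at $z_j$. The map $z\mapsto2\Tg(z_j)/(z_j-z)$ sends the circumcircle to a line at distance $c$ from $0$. The images of the other two vertices have imaginary part at least $\kappa_-$, and they subtend an obtuse angle at $0$. The point of the line nearest to $0$ lies between them, so $c\ge\kappa_-$.
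\end{proof}

Finally we write $k$ as an average of $\kappa$. This is the integrated form of the classical pedal formula for curvature.

\begin{lem}\label{L:average}
Let $u_t=y+t(x-y)$. Then $k(x,y)=\int_0^1\kappa(u_t)W(t)\,dt$, where
\begin{equation}\label{E:W}
W(t)=\frac{2\int_0^t\cos(\theta(u_t)-\theta(u_r))\,dr}{\int_0^1\int_0^1\cos(\theta(u_s)-\theta(u_r))\,dr\,ds},\qquad\int_0^1W=1.
\end{equation}
\end{lem}
\begin{proof}
The derivative of $2\im\bigl(\gamma'(u)\overline{(\gamma(u)-\gamma(y))}\bigr)$ with respect to $u$ is $\kappa(u)\,\partial_u|\gamma(u)-\gamma(y)|^2$. Integrate from $y$ to $x$ and divide by $|\gamma(x)-\gamma(y)|^2$.
\end{proof}

When $\osc\theta$ is small, $W(t)=2t+O((\osc\theta)^2)$. This leads to the operator
\begin{equation}\label{E:T}
Tf(x,y)=\int_0^12t\,f(u_t)\,dt=2\,\frac{B(y)-B(x)-B'(x)(y-x)}{(y-x)^2},\qquad B''=f,
\end{equation}
on $L^\infty[0,1]$. The second expression shows that if $f_n\to f$ weak-$*$, then $Tf_n\to Tf$ uniformly away from the diagonal. For smooth $f$ and $y=x+h$, Taylor's formula gives
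\begin{equation}\label{E:Taylor}
\begin{aligned}
Tf(x,y)&=f+\tfrac13f'h+\tfrac1{12}f''h^2+\tfrac1{60}f'''h^3+O(h^4),\\
Tf(y,x)&=f+\tfrac23f'h+\tfrac14f''h^2+\tfrac1{15}f'''h^3+O(h^4),
\end{aligned}
\end{equation}
with $f$ and its derivatives evaluated at $x$. Consequently
\begin{multline}\label{E:expansion}
2f(x)Tf(x,y)+Tf(y,x)^2-3Tf(x,y)^2\\
=\frac{3ff''+2f'^2}{18}\,h^2+\frac{2ff'''+5f'f''}{30}\,h^3+O(h^4).
\end{multline}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proofs of Theorems \ref{T:local} and \ref{T:ratio}}
Both converses rest on the following proposition.

\begin{prop}\label{P:soft}
For each $\lambda\in\mathbb R$ and $\delta>0$ there is $\epsilon>0$ with the following property. Let $\gamma$ be $C^{1,1}$ on a compact interval $I$, with $M=\|\kappa\|_{L^\infty(I)}>0$ and $\osc_I\theta\le\epsilon$. Suppose that for some constant $b$,
\[
|G_\lambda(x,y)-b|\le\epsilon M^2\quad\text{for a.e. }(x,y)\in I^2\text{ with }k(x,y)\ne0.
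\]
Then $\osc_I\kappa\le\delta M$.
\end{prop}
\begin{proof}
Consider a sequence of such data with $\epsilon_n\to0$. It suffices to show that $\osc_{I_n}\kappa_n/M_n\to0$ along a subsequence.

\smallskip\noindent{\em Step 1: choice of scale.}
For a subinterval $H\subset I_n$ let $\nu_n(H)=\osc_H\theta_n/(M_n|H|)$. This depends continuously on $H$, and there is a short interval $H_n^0$ with $\nu_n(H_n^0)>3/4$. If $\nu_n(I_n)\ge1/2$, put $H_n=I_n$. Otherwise choose $H_n^0\subset H_n\subset I_n$ with $\nu_n(H_n)=1/2$.

Identify $H_n$ affinely with $[0,1]$ and let $f_n=\kappa_n/M_n$ there. Then $3/4\le\|f_n\|_\infty\le1$, and the primitive of $f_n$ has oscillation $\nu_n(H_n)\ge1/2$. Along a subsequence $f_n\to f$ weak-$*$. The primitives converge uniformly, so $f$ is not the zero function. By Lemma \ref{L:average}, $k_n/M_n\to Tf$ uniformly away from the diagonal.

\smallskip\noindent{\em Step 2: uniform convergence.}
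The function $B$ in \eqref{E:T} is not affine. So for every $x\in[0,1]$ there is $y\ne x$ with $Tf(x,y)\ne0$. Take a relatively open rectangle $U\times U'$ around $(x,y)$, away from the diagonal, on which $|Tf|$ has a positive lower bound. For large $n$ the hypothesis applies a.e. on this rectangle. It shows that $b_n/M_n^2$ is bounded, so we may assume that $b_n/M_n^2\to\beta$. It then gives
\[
f_n(x)=\frac{\beta+2\lambda Tf(x,y)^2-Tf(y,x)^2}{2Tf(x,y)}+o(1)\quad\text{in }L^\infty(U\times U').
\]
Finitely many sets $U$ cover $[0,1]$, so $f_n\to f$ in $L^\infty[0,1]$. For fixed $y\in U'$, the limiting identity expresses $B''(x)$ as a smooth function of $x,B(x),B'(x)$. Hence $f$ is smooth. Passing to the limit in the hypothesis, we obtain
\[
2f(x)Tf(x,y)+Tf(y,x)^2-2\lambda Tf(x,y)^2=\beta\quad\text{wherever }Tf(x,y)\ne0.
\]

\smallskip\noindent{\em Step 3: the limit is constant.}
The last identity holds near $(x,x)$ whenever $f(x)\ne0$, so $(3-2\lambda)f^2=\beta$ on the open set $\{f\ne0\}$. If $\lambda\ne3/2$, it follows that $f'=0$ on that set. If $\lambda=3/2$, then \eqref{E:expansion} gives
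\[
3ff''+2f'^2=0,\qquad2ff'''+5f'f''=0
\]
there. The derivative of the first equation is $3ff'''+7f'f''=0$. Together with the second, this forces $f'f''=0$. Multiplying the first equation by $f'$, we again get $f'=0$. In all cases $(f^2)'\equiv0$, so $f$ is constant.

By Step 2, $|f|\ge3/4$ and $\nu_n(H_n)\to|f|$. Hence $H_n=I_n$ for large $n$, and $\osc_{I_n}\kappa_n/M_n=\osc f_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
The quantities $P$, $c$ and $k$ are invariant under rotations, and a $C^1$ curve is locally a rotated graph. So (a), Lemma \ref{L:mean} and \eqref{E:P} give \eqref{E:limits}, and hence (b). They also give \eqref{E:explicit}, since $|k_1k_2-\hat c^2|\le2M\osc\kappa$ for any two values $k_1,k_2$ of $k$. Clearly (b) implies (c).

Assume (c). If $\lambda_1\ne\lambda_2$, then $2(P-\lambda c^2)$ has a finite limit $b$ for some $\lambda\in\mathbb R$. By Lemma \ref{L:regularity}, applied to a short subarc, $\gamma$ is $C^{1,1}$ near $x_0$. Put
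\[
I_r=[x_0-r,x_0+r],\qquad M_r=\|\kappa\|_{L^\infty(I_r)}.
\]
If $M_r\to0$ as $r\to0$, then (a) holds with $\kappa_0=0$. Otherwise $M_r$ decreases to a positive limit, and Lemma \ref{L:merge} gives $\|G_\lambda-b\|_{L^\infty(I_r^2)}=o(M_r^2)$. By Proposition \ref{P:soft}, $\osc_{I_r}\kappa\to0$, which is (a).

If $\lambda_1=\lambda_2$, then $c^2$ has a finite limit. So $k$, and hence $P$, is bounded near $z_0$, and Lemma \ref{L:regularity} applies again. Since $\hat c$ is continuous on the connected set $\{x_1<x_2<x_3\}\cap I_r^3$, it has a limit $\kappa_0$ as $\z\to z_0$. Wherever it exists, $\kappa(x)=\lim_{y\to x}k(x,y)$ is a limit of values of $\hat c$ at nearby three-tuples. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ratio}]
If the strict curvature exists and is not zero, \eqref{E:ratios} follows from \eqref{E:limits}. Conversely, suppose that $P/c^2\to\lambda\in\mathbb R$. By Lemma \ref{L:regularity}, $\gamma$ is $C^{1,1}$ near $x_0$, and $M_r>0$ because $\gamma(I_r)$ is not a segment. Lemmas \ref{L:merge} and \ref{L:mean} give $|G_\lambda|\le o(1)k^2\le o(1)M_r^2$ a.e. on $I_r^2\cap\{k\ne0\}$. By Proposition \ref{P:soft}, $\osc_{I_r}\kappa=o(M_r)$. So the strict curvature exists. It is not zero, because $|\kappa|\ge M_r/2$ a.e. on $I_r$ for one fixed small $r$.
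\end{proof}

\subsection{Proof of Theorem \ref{T:stability}}
Part (a) is immediate from Lemma \ref{L:mean} and \eqref{E:P}, which give $\frac32e^{-2\eta}\le P/c^2\le\frac32e^{2\eta}$. Part (c) is proved in section \ref{SS:sharp}. For (b), we first treat nearly circular arcs by a reduction of Lyapunov--Schmidt type.

\begin{prop}\label{P:hard}
There is an absolute constant $\delta_0\in(0,1)$ such that \eqref{E:stability} holds for every $C^{1,1}$ arc whose curvature has one sign and which satisfies $\eta\le\delta_0$ and $\Theta\le\delta_0$.
\end{prop}
\begin{proof}
After a similarity, the parameter interval is $[0,1]$ and $\kappa>0$. For small $\tau\in\mathbb R$ and $F$ near $1$ in $L^\infty[0,1]$, define $W$ by \eqref{E:W} with $\theta(u)=\tau\int_0^uF$, and set
\begin{gather*}
T_\tau F(x,y)=\int_0^1F(u_t)W(t)\,dt,\\
\Phi(\tau,F)(x,y)=2F(x)\,T_\tau F(x,y)+T_\tau F(y,x)^2-3\,T_\tau F(x,y)^2.
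\end{gather*}
Expanding the cosines in \eqref{E:W} shows that $\Phi$ is a real-analytic map from a neighborhood of $(0,1)$ in $\mathbb R\times L^\infty[0,1]$ to $L^\infty([0,1]^2)$. It is even in $\tau$, and $\Phi(\tau,1)=0$. Its derivative in $F$ at $(0,1)$ is
\[
Lv(x,y)=2v(x)-4Tv(x,y)+2Tv(y,x).
\]
If $\kappa=\tau F$, then $k=\tau T_\tau F$ and $G_{3/2}=\tau^2\Phi(\tau,F)$. Since $|G_{3/2}|\le2Ek^2$ by Lemma \ref{L:merge}, we have
\begin{equation}\label{E:Phi-small}
\|\Phi(\tau,F)\|_\infty\le CE.
\end{equation}

\smallskip\noindent{\em Step 1: a linear estimate.}
We claim that if $b\in\mathbb R$ and $\int_0^1v\,du=\int_0^1uv\,du=0$, then
\begin{equation}\label{E:linear}
\|v\|_\infty+|b|\le C\,\|Lv+b(y-x)^3\|_\infty.
\end{equation}
If not, there are $(v_n,b_n)$ for which the left side equals $1$ and the norm on the right tends to $0$. Pass to a subsequence with $v_n\to v$ weak-$*$ and $b_n\to b$. Since $Tv_n\to Tv$ uniformly for $|x-y|\ge1/4$, the formula for $L$ shows that $v_n\to v$ in norm. Thus $\|v\|_\infty+|b|=1$ and $Lv+b(y-x)^3=0$. Fixing $y$ and using \eqref{E:T}, we see as before that $v$ is smooth. By \eqref{E:Taylor}, $Lv(x,x+h)=\frac16v''(x)h^2+O(h^3)$. So $v$ is affine, and the moment conditions give $v=0$. Then $b=0$, a contradiction.

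\smallskip\noindent{\em Step 2: model arcs.}
The functions
\[
F_a(u)=\bigl(1+\tfrac53au\bigr)^{3/5}
\]
solve $3FF''+2F'^2=0$. We claim that for small $a$ and $\tau$, uniformly in $x$ and $y$,
\begin{equation}\label{E:model}
\Phi(\tau,F_a)=b\,(y-x)^3+O\bigl((|a|+|\tau|)\,|b|\bigr),\qquad b:=-\frac{a(a^2+9\tau^2)}{135}.
\end{equation}
Let $\Psi(\xi,\zeta)$ be the value of $\Phi(\zeta,F_\xi)$ at $(x,y)=(0,1)$. This function is analytic near the origin, is even in $\zeta$, and vanishes for $\xi=0$. So its only possible Taylor terms of degree at most three are multiples of $\xi,\xi^2,\xi^3$ and $\xi\zeta^2$.

The first three derivatives of $F_1$ at $0$ are $1$, $-\frac23$ and $\frac{14}9$. Hence \eqref{E:expansion}, with $f=F_1$, $x=0$ and $h=\xi$, gives
\[
\Psi(\xi,0)=-\frac{\xi^3}{135}+O(\xi^4).
\]
For $\xi=0$ we have $W(t)=\zeta\sin(\zeta t)/(1-\cos\zeta)$, whose first moment is
\[
w=\int_0^1tW(t)\,dt=\frac{\sin\zeta-\zeta\cos\zeta}{\zeta(1-\cos\zeta)}=\frac23-\frac{\zeta^2}{90}+O(\zeta^4).
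\]
Since $T_\zeta F=1+\int(F-1)W$, the $\xi$-derivatives of $T_\zeta F_\xi(0,1)$ and $T_\zeta F_\xi(1,0)$ at $\xi=0$ are $1-w$ and $w$. Therefore
\[
\partial_\xi\Psi(0,\zeta)=-4(1-w)+2w=-\frac{\zeta^2}{15}+O(\zeta^4).
\]
Altogether,
\[
\Psi(\xi,\zeta)=-\frac{\xi(\xi^2+9\zeta^2)}{135}+O\bigl(|\xi|(|\xi|+|\zeta|)^3\bigr).
\]
Now $F_a(x+uh)=F_a(x)F_\xi(u)$ with $\xi=ah/(1+\frac53ax)$. For either sign of $h$ it follows that
\[
\Phi(\tau,F_a)(x,x+h)=F_a(x)^2\,\Psi\bigl(\xi,\tau hF_a(x)\bigr),
\]
and this proves \eqref{E:model}.

\smallskip\noindent{\em Step 3: comparison with a model arc.}
We have $\int u\kappa/\int\kappa=\frac12+O(\eta)$ and $\int uF_a/\int F_a=\frac12+\frac a{12}+O(a^2)$. Choose $a=O(\eta)$ so that these two quotients agree, and let $\tau=\Theta/\int F_a$. Then $\kappa=\tau(F_a+v)$, where $v$ satisfies the moment conditions of Step 1 and $\|v\|_\infty=O(\eta)$. By the smoothness of $\Phi$ and \eqref{E:model},
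\begin{align*}
\Phi(\tau,F_a+v)&=\Phi(\tau,F_a)+Lv+O(\delta_0\|v\|_\infty)\\
&=Lv+b(y-x)^3+O\bigl(\delta_0(\|v\|_\infty+|b|)\bigr).
\end{align*}
If $\delta_0$ is small, \eqref{E:Phi-small} and \eqref{E:linear} give $\|v\|_\infty+|b|\le CE$. Finally, $\eta\le C(|a|+\|v\|_\infty)$ and $\Theta\le C\tau$, so $\eta(\eta^2+\Theta^2)\le C(|b|+\|v\|_\infty)\le CE$.
\end{proof}

We now prove Theorem \ref{T:stability}(b). By Lemma \ref{L:regularity}, $\Gamma$ is locally $C^{1,1}$. Let $\epsilon_1\le\delta_0$ be given by Proposition \ref{P:soft} for $\lambda=3/2$ and $\delta=\delta_0/2$, and take $\epsilon_0\le\epsilon_1/2$.

Let $I$ be a compact interval with $0<\osc_I\theta\le\epsilon_1$, and let $M=\|\kappa\|_{L^\infty(I)}$. By Lemmas \ref{L:merge} and \ref{L:mean}, $|G_{3/2}|\le2EM^2$ a.e. on $I^2\cap\{k\ne0\}$. Hence $\osc_I\kappa\le\delta_0M/2$. So $\kappa$ has one sign on $I$, the arc $\gamma(I)$ has $\eta\le\delta_0$, and Proposition \ref{P:hard} applies to it. As $\theta$ is continuous and non-constant, every point of $J$ is interior to such an interval. Thus $\kappa$ has one sign on $J$, say $\kappa>0$.

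A compact subarc of total curvature $\Theta'\le4\pi$ is a union of boundedly many overlapping arcs of total curvature $\min(\Theta',\epsilon_1)\asymp\Theta'$. Since $\eta$ is subadditive over overlapping arcs, \eqref{E:stability} holds for every such subarc, with the $E$ of the whole curve. If $\Theta\le4\pi$, we conclude by exhausting $J$.

Suppose that $\Theta>4\pi$. Take a subarc of total curvature $4\pi$ that starts at a point where $\theta$ is differentiable. It has $\eta=O(E)$. After a similarity, it starts at $\gamma(0)=0$ with $\theta(0)=0$, and $\kappa=1+O(E)$ on it. Then $\gamma(y)=i(1-e^{iy})+O(E)$ on $[0,3\pi]$. So there is $y=2\pi+O(E)$ with $\gamma(y)=id$, where $d=O(E)$ is real, and $d\ne0$ by injectivity. Now $|k(0,y)|=2/|d|\ge|k(y,0)|$, and \eqref{E:rho} gives $\varrho(0,y)\le\frac12+O(E)$. For small $\epsilon_0$ this contradicts $\varrho\ge\frac32-E$. \qed

\subsection{Proof of Theorem \ref{T:problem}}
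Here we prove the inequality in (c). The remaining assertions are proved in sections \ref{SS:counter} and \ref{SS:spike}. In this subsection $x$ denotes the abscissa, and $\jp p=(1+p^2)^{1/2}$. Let $x_1<x_2<x_3$ and put
\[
p_j=A'(x_j),\quad m_{ij}=A[x_i,x_j],\quad D=A[x_1,x_2,x_3],\quad a_{ij}=A[x_i,x_i,x_j]/D.
\]
From the definitions,
\begin{equation}\label{E:graph}
k(x_i,x_j)=\frac{2A[x_i,x_i,x_j]}{\jp{p_i}\jp{m_{ij}}^2},\qquad c=\frac{2D}{\jp{m_{12}}\jp{m_{13}}\jp{m_{23}}}.
\end{equation}
Hence
\[
\frac{2P}{c^2}=S_1+S_2+S_3,\qquad S_j=\frac{\jp{m_{il}}^2}{\jp{p_j}^2}\,a_{ji}\,a_{jl}>0.
\]

Let $e_0=\mu/(2D)$, so that $1/\Lambda\le e_0\le1$. We claim that
\begin{equation}\label{E:aij}
a_{ij}\ge e_0,\qquad a_{ij}^2\le4\Lambda e_0\,a_{ji}.
\end{equation}
Indeed, with $g(u)=A''(x_i+u(x_j-x_i))$ we have $Da_{ij}=\int_0^1(1-u)g\,du$ and $Da_{ji}=\int_0^1ug\,du$. The first inequality follows at once, and the second follows from
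\[
\Bigl(\int_0^1g\Bigr)^2=2\int_0^1g(u)\int_0^ug(r)\,dr\,du\le2\Lambda\mu\int_0^1ug(u)\,du.
\]

Put $t=(x_2-x_1)/(x_3-x_1)$ and $s=1-t$. After a reflection we may assume $s\ge1/2$. With $d=m_{23}-m_{12}=(x_3-x_1)D$, we have
\begin{gather*}
m_{12}-p_1=d\,ta_{12},\qquad p_3-m_{23}=d\,sa_{32},\\
a_{13}=s+ta_{12},\qquad a_{31}=t+sa_{32},\qquad ta_{21}+sa_{23}=1.
\end{gather*}
Let $r=\jp{m_{23}}/\jp{m_{12}}$. Since $\jp\cdot$ is $1$-Lipschitz and $d\le\jp{m_{12}}+\jp{m_{23}}$,
\[
\frac{\jp{p_1}}{\jp{m_{23}}}\le\frac{1+ta_{12}}r+ta_{12},\qquad
\frac{\jp{p_3}}{\jp{m_{12}}}\le r(1+sa_{32})+sa_{32}.
\]
Bound each sum by twice its larger term. This gives $S_1\ge\frac14\min(1,r^2X)$ and $S_3\ge\frac14\min(1,r^{-2}Y)$, where
\[
X=\frac{a_{12}(s+ta_{12})}{(1+ta_{12})^2},\qquad Y=\frac{a_{32}(t+sa_{32})}{(1+sa_{32})^2}.
\]
Whatever the value of $r$, it follows that
\begin{equation}\label{E:XY}
P/c^2\ge\tfrac18\min\bigl(1,\sqrt{XY}\bigr).
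\end{equation}
Let $\beta=\min(a_{32},1)\ge e_0$. As $1/2\le s\le1$,
\[
X\ge\tfrac14\min(a_{12},1/t),\qquad Y\ge\tfrac16\beta\max(t,\beta).
\]
If $sa_{23}\ge1/2$, then \eqref{E:aij} and $\Lambda e_0\ge1$ give $\beta\ge1/(16\Lambda e_0)$. So $\beta^2\ge e_0\beta\ge1/(16\Lambda)$, and
\[
XY\ge\frac{e_0\beta^2}{24}\ge\frac{\Lambda^{-3/2}}{1536}.
\]
Otherwise $ta_{21}\ge1/2$, and \eqref{E:aij} gives $a_{12}\ge1/(16t^2\Lambda e_0)$. Then
\[
XY\ge\frac1{64t\Lambda e_0}\cdot\frac{e_0t}6=\frac1{384\Lambda}.
\]
In both cases $\sqrt{XY}\ge\Lambda^{-3/4}/40$, and \eqref{E:XY} completes the proof. \qed

\section{Examples}\label{S:examples}

\subsection{Sharpness of Theorem \ref{T:stability}}\label{SS:sharp}
Let $a,\tau>0$ be small and let $J=(0,1)$, with arc length as the parameter and $\theta(0)=0$.

First let $\kappa=\tau$ on $(0,\frac12)$ and $\kappa=\tau e^a$ on $(\frac12,1)$. By \eqref{E:rho}, $\varrho(x,\frac34)$ jumps by $1-e^{-a}$ at $x=\frac12$. So $E\ge\frac12(1-e^{-a})$, and $E\asymp a$ by Theorem \ref{T:stability}(a).

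Next let $\kappa=\tau F_a$, so that $\eta\asymp a$ and $\Theta\asymp\tau$. By Theorem \ref{T:stability}(b), it suffices to show that
\[
R(a,\tau):=P/c^2-\tfrac32=O\bigl(a(a^2+\tau^2)\bigr)
\]
uniformly in $x_1,x_2,x_3$. Lemma \ref{L:average} and the formula
\[
\hat c=\frac{2\im\bigl(\overline{\gamma[x_1,x_2]}\,\gamma[x_1,x_2,x_3]\bigr)}{|\gamma[x_1,x_2]|\,|\gamma[x_1,x_3]|\,|\gamma[x_2,x_3]|},\qquad\gamma''=i\tau F_ae^{i\theta},
\]
show that $k/\tau$ and $\hat c/\tau$ extend smoothly to all small real $a,\tau$ and all $x_j\in[0,1]$, with values near $1$. So $R$ is smooth. It is even in $\tau$, by reflection, and it vanishes for $a=0$. Hence $R(a,\tau)=R(a,0)+O(a\tau^2)$.

Let $B''=F_a$, $D=B[x_1,x_2,x_3]$ and $b_j=B[x_j,x_1,x_2,x_3]$. At $\tau=0$ we have $\hat c/\tau=2D$ and $k(x_j,x_i)/\tau=2B[x_j,x_j,x_i]=2(D+(x_j-x_l)b_j)$. Therefore
\[
2D^2R(a,0)=D\sum_j(2x_j-x_i-x_l)\,b_j+\sum_j(x_j-x_i)(x_j-x_l)\,b_j^2.
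\]
From $F_a(u)=1+au-\frac13a^2u^2+O(a^3)$ we get $D=\frac12+O(a)$ and
\[
b_j=\frac a6-\frac{a^2}{36}(x_j+x_1+x_2+x_3)+O(a^3).
\]
With $V=\sum_{i<l}(x_i-x_l)^2$, the two terms in the formula for $2D^2R(a,0)$ are thus $-a^2V/72+O(a^3)$ and $a^2V/72+O(a^3)$. So $R(a,0)=O(a^3)$, as required.

\subsection{Failure of \eqref{E:question} for a uniformly convex graph}\label{SS:counter}
From now on $x<y$ are abscissae on the graph of a smooth function with $A''>0$. Put
\[
h=y-x,\qquad p=A'(x),\qquad m=A[x,y],\qquad q=A'(y),
\]
and
\[
a=\frac{m-p}h=\int_0^1(1-t)A''(x+th)\,dt,\qquad b=\frac{q-m}h=\int_0^1tA''(x+th)\,dt.
\]
By Lemma \ref{L:merge}, \eqref{E:graph} and $\kappa=A''/\jp{A'}^3$,
\begin{equation}\label{E:test}
\inf_{\z}\frac{2P}{c^2}\le\frac{A''(x)}a\,\frac{\jp m^2}{\jp p^2}+\frac{b^2}{a^2}\,\frac{\jp p^2}{\jp q^2}.
\end{equation}

Let $A(x)=\frac12x^2+e^x(2-\sin x)$, so that $A''(x)=1+2e^x(1-\cos x)\ge1$. Fix a positive multiple $h$ of $2\pi$, take $x=2\pi n$, and let $n\to\infty$. Then $A''(x)=1$, $p\sim e^x$, and $m/p\to\beta_h:=2(e^h-1)/h>1$. Thus $a\to\infty$, and the first term on the right of \eqref{E:test} tends to $0$. Since $b/a\le q/(m-p)$, the upper limit of the second term is at most $(\beta_h-1)^{-2}$. This tends to $0$ as $h\to\infty$, which proves Theorem \ref{T:problem}(a).

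\subsection{Sharpness of the upper bound on $A''$}\label{SS:spike}
Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Suppose that
\begin{equation}\label{E:spike}
A''(x+th)=1+n^2\chi(nt),\qquad0\le t\le1.
\end{equation}
Then $A''(x)=1$, $a\asymp n$ and $b\asymp1$.

Given a continuous unbounded $\omega$, choose disjoint compact intervals of lengths $h_n\le1/n$ on which $\omega\ge1+n^2$. They form a locally finite family in $J$. Define $A''$ by \eqref{E:spike} on the $n$th interval, and let $A''=1$ elsewhere. On each of these intervals the slopes $p,m,q$ differ by $O(1)$, so $\jp p\asymp\jp m\asymp\jp q$. The right side of \eqref{E:test} is then $O(1/n)$. This proves Theorem \ref{T:problem}(b).

Finally, use \eqref{E:spike} on the single interval $[0,1]$, with $A''=1$ elsewhere. We may take $\mu=1$ and $\Lambda=1+n^2$. Add a linear function to $A$ so that $m=n^{3/4}$. For large $n$ we have $\jp p\asymp n$ and $\jp q\asymp n^{3/4}$. Both terms on the right of \eqref{E:test} are then comparable to $n^{-3/2}\asymp\Lambda^{-3/4}$. So the order in Theorem \ref{T:problem}(c) is optimal.

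\end{document}
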